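\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Ps}{\mathbf{P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{Smooth surfaces with $d^2$ skew lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 4$ that is not divisible by $3$ we construct a smooth complex surface of degree $d$ in $\Ps^3$ with $d^2$ pairwise disjoint lines. The infinite series known before have at most $d(d-2)+4$ such lines.

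In particular, we obtain a quintic with $25$ and a septic with $49$ pairwise disjoint lines.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

This note concerns families of pairwise disjoint (\emph{skew}) lines on smooth surfaces in $\Ps^3=\Ps^3(\C)$. Let $r(d)$ be the largest number of skew lines on a smooth surface of degree $d\geq 4$. Such lines can be contracted simultaneously to quotient singularities, and Miyaoka \cite[\S 2.2]{Miy} used this to prove that $r(d)\leq 2d(d-2)$. Large families are hard to find. For instance, the Fermat surface of degree $d\geq 6$ contains $3d^2$ lines, but at most $3d$ of them are skew \cite{ARM}.

Let $X_d\subset\Ps^3$ be the surface given by the form
\begin{equation}\label{eq-F}
F_d:=x_0^d+x_1^d+x_2^d-3\sum_{0\leq 3j\leq d}\binom{d}{3j}\,w^{d-3j}\,(x_0x_1x_2-w^3)^j .
\end{equation}
Our main result is the following theorem.

\begin{theorem}\label{thm-main}
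If $d\geq 4$ is not divisible by $3$, then $X_d$ is smooth and contains $d^2$ pairwise disjoint lines. Hence $r(d)\geq d^2$.
\end{theorem}

To our knowledge, this is a new lower bound in every degree $d\geq 5$ prime to $3$, except for $d=8$ and $d=10$. It shows that $r(d)-d(d-2)$ is unbounded, so the series of Rams and Boissi\`ere--Sarti are not optimal even up to an additive constant. The gain is in the linear term. We do not determine $r(d)$, the gap between the leading coefficients $1$ and $2$ remains, and our construction gives no improvement when $3$ divides $d$.

The proof starts from a line $L$ that is invariant under the cyclic permutation of $x_0,x_1,x_2$. The invariant functions on $L$ are generated by $x_0x_1x_2$ and $w$, so on $L$ the Fermat form $x_0^d+x_1^d+x_2^d$ equals a polynomial in these two. Their difference is $F_d$. It is fixed by a diagonal group of order $d^2$, and the translates of $L$ under this group are skew (Proposition~\ref{prpBasic}). We then project $X_d$ to the line with coordinate $\rho=x_0x_1x_2/w^3$. This reduces smoothness to a statement on one polynomial in $\rho$ (Proposition~\ref{prpCrit}), which we prove after a cyclic base change of degree three.

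The number $r(d)$ is known in only a few degrees. Miyaoka's bound is attained for $d=4$ \cite{Nik}, for $d=6$ by work of Ferreira, Lira and Rojas \cite{FLR}, and for $d=8$ by work of Bonnaf\'e \cite{Bon}. For arbitrary $d$, Rams \cite{Rams05} constructed a surface with $d(d-2)+2$ skew lines. This was raised to $d(d-2)+4$ for odd $d$ by Rams \cite{Rams02} (for $d=5$) and by Boissi\`ere and Sarti \cite{BS}; see also \cite{FLR}. Recently Yu and Zhu \cite{YZ} proved that $r(5)\geq 24$ and $r(10)\geq 112$.

Two ingredients of our construction come from earlier work. Rams' family is also an orbit of a diagonal group, although his lines are common transversals of two edges of the coordinate tetrahedron, whereas ours meet no edge. Lines invariant under a cyclic permutation of three coordinates were used by van Geemen on the Dwork pencil of quintic threefolds (see \cite{AK}, \cite{COGS}), and for $d=5$ our line $L$ is one of them (Example~\ref{ex-quintic}).

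In Section~\ref{secBas} we construct the lines and prove that they are disjoint. Section~\ref{secSing} deals with the smoothness of $X_d$. In Section~\ref{secProof} we deduce Theorem~\ref{thm-main} and describe a limit of the method. Section~\ref{secExa} lists examples in low degree. The computation that Section~\ref{secSing} relies on is carried out in Section~\ref{secFib}.

\section{Basic properties}\label{secBas}

Unless stated otherwise, we assume the following.

\begin{assumption}{\bf [A0]}
The integer $d$ is at least $4$ and is \emph{not divisible by $3$}.
\end{assumption}

\begin{notation}\label{notStd}
Points of $\Ps^3$ are written $(x_0:x_1:x_2:w)$, and $\omega$ is a fixed primitive third root of unity. The index $i$ runs over $0,1,2$. We set
\[
b_i(u):=1+\omega^iu,\qquad
\varphi(\rho):=3\sum_{0\leq 3j\leq d}\binom{d}{3j}(\rho-1)^j .
\]
Further, we define the line
\[
L:=\{(s+t:s+\omega t:s+\omega^2t:s)\ :\ (s:t)\in\Ps^1\}
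\]
and the group
\[
G:=\{\diag(\zeta_0,\zeta_1,\zeta_2,1)\ :\ \zeta_0^d=\zeta_1^d=\zeta_2^d=\zeta_0\zeta_1\zeta_2=1\}.
\]
\end{notation}

The sum $\sum_i\omega^{ik}$ equals $3$ if $3$ divides $k$ and vanishes otherwise. Therefore
\begin{equation}\label{eq-identities}
b_0(u)b_1(u)b_2(u)=1+u^3,\qquad \sum_i b_i(u)^d=\varphi(1+u^3).
\end{equation}
In the chart $w=1$ the surface $X_d$ is given by the vanishing of
\begin{equation}\label{eq-affine}
f:=x_0^d+x_1^d+x_2^d-\varphi(x_0x_1x_2),
\end{equation}
and $L$ is parametrized by $x_i=b_i(u)$. The only point of $L$ outside this chart is $P_\infty:=(1:\omega:\omega^2:0)$.

Both disjointness and smoothness will be reduced to the next lemma.

\begin{lemma}\label{lem-modulus}
If $u\in\C$ satisfies $|b_0(u)|=|b_1(u)|=|b_2(u)|$, then $u=0$.
\end{lemma}

\begin{proof}
We have $|b_i(u)|^2=1+|u|^2+2\re(\omega^iu)$, so the three numbers $\re(\omega^iu)$ coincide. Their sum is zero, hence all of them vanish. Since $1$ and $\omega$ span $\C$ over the reals, $u=0$.
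\end{proof}

\begin{proposition}\label{prpBasic}
Assume {\rm [A0]}.
\begin{enumerate}
\item\label{b-one} The group $G$ has order $d^2$ and preserves $X_d$.
\item\label{b-two} The line $L$ lies on $X_d$.
\item\label{b-three} If $g\in G$ is not the identity, then $g(L)\cap L=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{b-one}): The $d$-th roots of unity $\zeta_0,\zeta_1$ can be chosen freely, and they determine $\zeta_2$. Every element of $G$ fixes $x_i^d$, $x_0x_1x_2$ and $w$, hence also $F_d$.

\noindent
(\ref{b-two}): By \eqref{eq-identities} the polynomial $f$ vanishes at $(b_0(u),b_1(u),b_2(u))$ for every $u$.

\noindent
(\ref{b-three}): Let $g=\diag(\zeta_0,\zeta_1,\zeta_2,1)\in G$, and suppose that $P$ and $g(P)$ both lie on $L$. We show that $g$ is the identity.

Assume first that $P=P_\infty$. Since $g$ preserves the plane $w=0$, we have $g(P_\infty)=P_\infty$, so $\zeta_0=\zeta_1=\zeta_2$. This number is a third root of unity and a $d$-th root of unity. By [A0] it equals $1$.

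Otherwise there are $u,v\in\C$ with
\begin{equation}\label{eq-meet}
\zeta_i\,b_i(u)=b_i(v)\quad\mbox{for } i=0,1,2.
\end{equation}
Multiplying these three equations gives $1+u^3=1+v^3$, so $v=\omega^ku$ for some $k\in\{0,1,2\}$. Suppose that $k\neq 0$. Then $b_i(v)=b_{i+k}(u)$, with indices taken modulo $3$. Since $|\zeta_i|=1$, the equations \eqref{eq-meet} show that the three numbers $|b_i(u)|$ are equal, and Lemma~\ref{lem-modulus} gives $u=v=0$.

Thus $u=v$ in all cases. At most one of the numbers $b_i(u)$ vanishes, so by \eqref{eq-meet} at least two of the $\zeta_i$ equal $1$. The relation $\zeta_0\zeta_1\zeta_2=1$ shows that the third one does too.
\end{proof}

\section{Smoothness of the surface}\label{secSing}

We keep [A0] and Notation~\ref{notStd}. On the chart $w=1$ consider the map
\[
\rho\colon X_d\cap\{w=1\}\to\C,\qquad (x_0,x_1,x_2)\mapsto x_0x_1x_2 .
\]
A singular point of $X_d$ imposes conditions on the value of $\rho$ at that point. The following proposition says that they cannot be met.

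\begin{proposition}\label{prpCrit}
Assume {\rm [A0]}.
\begin{enumerate}
\item\label{c-one} We have $\varphi(0)\neq 0$.
\item\label{c-two} No $\rho\in\C\setminus\{0\}$ satisfies both equations
\begin{equation}\label{eq-crit}
\varphi(\rho)^3=27\rho^d,\qquad 3\rho\,\varphi'(\rho)=d\,\varphi(\rho).
\end{equation}
\end{enumerate}
\end{proposition}

We postpone the proof to Section~\ref{secFib} and first draw the conclusion that we need.

\begin{corollary}\label{corSmooth}
If {\rm [A0]} holds, then $X_d$ is smooth.
\end{corollary}

\begin{proof}
By [A0], every exponent $d-3j$ in \eqref{eq-F} is positive. Hence on the plane $w=0$ we have $\partial F_d/\partial x_i=d\,x_i^{d-1}$, and $X_d$ has no singular point on this plane.

Suppose that $(x_0:x_1:x_2:1)$ is a singular point, and put $\rho=x_0x_1x_2$. From \eqref{eq-affine} we get
\[
0=x_i\frac{\partial f}{\partial x_i}=d\,x_i^d-\rho\,\varphi'(\rho)\quad\mbox{for } i=0,1,2.
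\]
So the three powers $x_i^d$ have a common value $A$, and $dA=\rho\,\varphi'(\rho)$. Moreover $A^3=\rho^d$, and the equation $f=0$ reads $3A=\varphi(\rho)$.

If $\rho=0$, then $A=0$ and $\varphi(0)=0$, which contradicts Proposition~\ref{prpCrit}.\ref{c-one}. If $\rho\neq 0$, then eliminating $A$ gives \eqref{eq-crit}, which contradicts Proposition~\ref{prpCrit}.\ref{c-two}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The surface $X_d$ is smooth by Corollary~\ref{corSmooth}. By Proposition~\ref{prpBasic} it contains the line $g(L)$ for each of the $d^2$ elements $g\in G$. If $g\neq h$, then
\[
g(L)\cap h(L)=h\bigl(h^{-1}g(L)\cap L\bigr)=\emptyset
\]
by Proposition~\ref{prpBasic}.\ref{b-three}.
\end{proof}

\begin{remark}\label{rem-second}
Exchanging $x_1$ and $x_2$ preserves $X_d$ and normalizes $G$. It maps $L$ to a line $L'\neq L$, so the $G$-orbit of $L'$ is a second family of $d^2$ skew lines. Since $L$ and $L'$ meet at $(1:1:1:1)$, the two orbits are different, and $X_d$ contains at least $2d^2$ lines. However, $g(L)$ meets $g(L')$ for every $g\in G$, so at most $d^2$ of these $2d^2$ lines are skew.
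\end{remark}

The plane $w=0$ cuts $X_d$ in a smooth curve. For surfaces with such a coordinate section, no orbit of a diagonal group can do better than Theorem~\ref{thm-main}.

\begin{proposition}\label{prpLimit}
Let $Y\subset\Ps^3$ be a surface of any degree $d\geq 4$ such that $C:=Y\cap\{w=0\}$ is a smooth curve of degree $d$. Let $H$ be a finite group of diagonal matrices that preserves $Y$. Then an $H$-orbit of pairwise disjoint lines on $Y$ has at most $d^2$ elements.
\end{proposition}

\begin{proof}
The curve $C$ is irreducible, so no line on $Y$ lies in the plane $w=0$. Thus the lines of the orbit meet this plane in distinct points, which form one $H$-orbit. It suffices to bound the order of the image $\overline{H}$ of $H$ in the diagonal torus of the plane.

Since $C$ is not singular at a coordinate point, for each $i$ its equation contains a monomial $m_i=x_i^{d-1}x_{j(i)}$, where $j(i)=i$ is allowed. The exponent matrix of $m_0,m_1,m_2$ is strictly diagonally dominant, hence invertible. So the three exponent vectors span a non-degenerate lattice triangle inside the triangle of all monomials of degree $d$. Its normalized area is at most $d^2$. This area is the order of the common kernel of the characters $m_0/m_2$ and $m_1/m_2$, and that kernel contains $\overline{H}$.
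\end{proof}

\section{Examples}\label{secExa}

\begin{example}\label{ex-quintic}
For $d=5$ we obtain the smooth quintic
\[
x_0^5+x_1^5+x_2^5-30\,x_0x_1x_2w^2+27\,w^5=0
\]
with $25$ skew lines. Together with Miyaoka's bound this gives $25\leq r(5)\leq 30$.

If $a^5+b^5=27$ and $ab\psi=6$, then this surface is the section $x_3=aw$, $x_4=bw$ of the Dwork threefold $\sum_{k=0}^4x_k^5=5\psi\,x_0x_1x_2x_3x_4$, and $L$ becomes a van Geemen line.
\end{example}

\begin{example}
For $d=7$ we obtain the smooth septic
\[
x_0^7+x_1^7+x_2^7-21\,(x_0x_1x_2)^2w-63\,x_0x_1x_2w^4+81\,w^7=0
\]
with $49$ skew lines. The table compares the bounds in the first odd degrees prime to $3$.
\[
\begin{array}{l|ccccc}
d & 5 & 7 & 11 & 13 & 17\\ \hline
\mbox{lower bound from \cite{YZ}, \cite{BS}} & 24 & 39 & 103 & 147 & 259\\
\mbox{Theorem~\ref{thm-main}} & 25 & 49 & 121 & 169 & 289\\
\mbox{upper bound from \cite{Miy}} & 30 & 70 & 198 & 286 & 510
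\end{array}
\]
\end{example}

\begin{example}
The condition on $d$ is needed for the construction. If $3$ divides $d$, then $G$ contains $g=\diag(\omega,\omega,\omega,1)$. This element fixes $P_\infty$ and maps $(1:1:1:1)$ to a point outside $L$. Hence $L$ and $g(L)$ are distinct lines that meet.
\end{example}

\section{Fibers of the map $\rho$}\label{secFib}

It remains to prove Proposition~\ref{prpCrit}. We assume [A0] and use only Section~\ref{secBas}.

For $\rho=1+u^3$, the identities \eqref{eq-identities} say that the fiber over $\rho$ contains the point $(b_0(u),b_1(u),b_2(u))$ of $L$. We express the conditions \eqref{eq-crit} through the numbers
\[
a_i:=b_i(u)^d,\qquad c_k:=\sum_i\omega^{ik}a_i\quad (k=0,1,2).
\]
Inverting the second formula gives
\begin{equation}\label{eq-inversion}
3a_i=c_0+\omega^{2i}c_1+\omega^{i}c_2 .
\end{equation}

\begin{lemma}\label{lem-formulae}
For $\rho=1+u^3$ we have
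\begin{enumerate}
\item\label{f-one} $\varphi(\rho)=c_0$,
\item\label{f-two} $27\rho^d=c_0^3+c_1^3+c_2^3-3c_0c_1c_2$,
\item\label{f-three} $3u^2\rho\,\varphi'(\rho)=d\,(c_1-uc_2+u^2c_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{f-one}): This is the second identity in \eqref{eq-identities}.

\noindent
(\ref{f-two}): The first identity in \eqref{eq-identities} gives $\rho^d=a_0a_1a_2$. Now multiply the three equations \eqref{eq-inversion}.

\noindent
(\ref{f-three}): Differentiating the second identity in \eqref{eq-identities} with respect to $u$ yields
\[
3u^2\varphi'(\rho)=d\sum_i\omega^i\,b_i(u)^{d-1}.
\]
We multiply by $\rho$, and in the $i$-th summand we use $\rho=b_i(u)(1-\omega^iu+\omega^{2i}u^2)$. The right hand side becomes
\[
d\sum_i a_i\,(\omega^i-\omega^{2i}u+u^2)=d\,(c_1-uc_2+u^2c_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpCrit}]
(\ref{c-one}): Putting $u=-1$ in \eqref{eq-identities} and using $1+\omega=-\omega^2$, we get
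\[
\varphi(0)=(1-\omega)^d+(1-\omega^2)^d=(1-\omega)^d\bigl(1+(-\omega^2)^d\bigr).
\]
By [A0] the number $\omega^{2d}$ is not real. Hence the last factor is non-zero.

\noindent
(\ref{c-two}): Suppose that $\rho\neq 0$ satisfies \eqref{eq-crit}. We have $\varphi(1)=3$ and $\varphi'(1)=3\binom{d}{3}$. So for $\rho=1$ the second equation of \eqref{eq-crit} would give $(d-1)(d-2)=2$, which is false for $d\geq 4$.

Thus $\rho=1+u^3$ with $u\neq 0$. Since $\rho\neq 0$, none of the numbers $b_i(u)$ vanishes. By Lemma~\ref{lem-formulae} the two equations \eqref{eq-crit} imply
\[
c_1^3+c_2^3=3c_0c_1c_2\qquad\mbox{and}\qquad c_1=uc_2 .
\]
Substituting the second into the first, we obtain
\[
c_2^2\bigl((1+u^3)c_2-3uc_0\bigr)=0 .
\]

If $c_2=0$, then $c_1=0$. By \eqref{eq-inversion} the numbers $a_i=b_i(u)^d$ are all equal, and Lemma~\ref{lem-modulus} gives $u=0$, a contradiction.

Hence $c_0=(1+u^3)c_2/(3u)$, and \eqref{eq-inversion} becomes
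\[
3\,b_i(u)^d=\frac{c_2}{3u}\bigl(1+3\omega^iu+3\omega^{2i}u^2+u^3\bigr)=\frac{c_2}{3u}\,b_i(u)^3 .
\]
Therefore $b_i(u)^{d-3}$ does not depend on $i$. As $d>3$, neither does $|b_i(u)|$. Lemma~\ref{lem-modulus} again gives $u=0$, and this contradiction completes the proof.
\end{proof}

\end{document}
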